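\documentclass[amsfonts,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[cm]{fullpage}
\newcommand{\Tr}{\text{Tr}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{Correlation preserving maps between multipartite states and temporal evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcovitch and Reznik mapped bipartite states to time evolutions so that spatial correlations become temporal correlations of weak measurements.
We construct such maps for every state of any number of parties, with an evolving system whose size is controlled by the operator Schmidt rank $D$ of the state.
Maps based on sequential generation cannot have this property.
With selective evolutions, the original observables and a memory of dimension $2\lceil\sqrt D\rceil$ suffice.
With trace preserving evolutions, $O(D)$ levels suffice.
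Both sizes are optimal up to constant factors.
We also find a sharp threshold.
If the norms of the observables may be doubled and one reference observable is read out at the end, $2D$ levels always suffice.
With any smaller factor no fixed number of levels suffices, even for classical states with $D\leq6$.
\end{abstract}
\maketitle

\section{Introduction}
The Jamio{\l}kowski isomorphism \cite{jam} lets one read a bipartite state as an evolution.
Marcovitch and Reznik \cite{mr} showed that this reading preserves correlations:
two separated parties record the same correlations as a single observer who measures weakly \cite{weak} before and after the evolution.
They also observed that their construction does not extend naturally to three parties.
What does it take to reproduce the correlations of $n$ parties by observing one system at $n$ instants?

The question concerns the size of that system, since a large enough system can store the whole state.
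The natural yardstick is the operator Schmidt rank $D$, the number of independent correlations that cross a cut of the chain of parties.
The known multipartite map \cite{mark} generates the state one party at a time \cite{schon}.
Its cost is that of a local purification, and for mixed states this cost is not bounded by any function of $D$ \cite{cuevas}.

Here we show that weak measurements remove this obstruction, and we determine what must be given in exchange.
There are three resources: rare selection of the evolution, an increase in the norms of the observables (which we call gain), and a final readout whose sign weights the data.
The results are collected in table \ref{table1}.
The first three rows are maps that apply to all states.
The last two rows show that their resources are needed, and in particular that the gain $2$ is the exact threshold.

\begin{table}[ht]
\caption{Temporal counterparts of a state of $n$ parties with local dimension $d$ and operator Schmidt rank $D$.}
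\centering
\begin{tabular}{c c c c c}
\hline\hline
Theorem & Selection & Readout & Gain & Dimension of the system \\
\hline
1 & allowed & none & $1$ (same observables) & $2d\lceil\sqrt D\rceil$ \\
2(a) & none & none & $7\sqrt n$ & $6D-5$ \\
2(b) & none & one observable & $2$ & $2D$ \\
\hline
3(a) & probability bounded below & none & any constant & not bounded by $d$ and $D$ \\
3(b) & probability bounded below & allowed & any constant $<2$ & not bounded by $d$ and $D$ \\
\hline\hline
\end{tabular}
\label{table1}
\end{table}

Section II fixes the spatial and temporal settings.
Section III states the maps and their optimality, and section IV extends them to final states and infinite chains.
The proofs are gathered in section V.
Section VI draws some consequences, and section VII compares the results with earlier work.

\section{Preliminary definitions}
In the spatial setting, $n$ parties of dimension $d$ share a state $\rho$. Its correlations are
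\begin{equation}
\omega(O_1,\dots,O_n)=\Tr[\rho\,O_1\otimes\dots\otimes O_n],
\end{equation}
where the $O_k$ are Hermitian.
Let $D_k$ be the rank of the bilinear form $(a,b)\mapsto\Tr[\rho\,a\otimes b]$, where $a$ acts on parties $1,\dots,k$ and $b$ on the others. Thus $D_0=D_n=1$.
The operator Schmidt rank is $D=\max_kD_k$. It is the smallest bond dimension of $\rho$ as a matrix product operator \cite{cuevas}.

In the temporal setting, a system is prepared in a state $\rho_S$ and observed at times $t_1<\dots<t_n$.
Its Hilbert space may change from step to step, but its dimension never exceeds $N$.
All memory is counted in $N$.
At time $t_k$ one weakly measures a Hermitian operator $\hat O_k$ and records a pointer value $q_k$.
For each $k$ the assignment $O_k\mapsto\hat O_k$ is real linear and sends $I$ to $I$, so a party who does not measure corresponds to an instant without a measurement.
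We say that the {\it gain} is at most $g$ if
\begin{equation}
\|\hat O_k\|\leq g\|O_k\|\qquad\text{for all $k$ and all traceless }O_k .
\end{equation}
After $t_k$ the system evolves by a completely positive, trace non-increasing map $\mathcal M_k$, which does not depend on the observables.
The {\it selection probability} is $P=\Tr[\mathcal M_n\cdots\mathcal M_1(\rho_S)]>0$.
The evolution is {\it non-selective} if every $\mathcal M_k$ preserves the trace.
At the end one may measure a fixed {\it readout} observable $S$ with $\|S\|\leq1$, obtaining $s$.
Having no readout means $S=I$.
\\\\{\bf Lemma 1} (cf. \cite{jozsa,bednorz,mr}). {\it Let $\mathcal J_k(X)=\frac12\{\hat O_k,X\}$. In the weak limit,}
\begin{equation}
\label{temporal}
E(q_1\cdots q_n\,s)=\frac1P\,\Tr\left[S\,\mathcal M_n\mathcal J_n\cdots\mathcal M_1\mathcal J_1(\rho_S)\right].
\end{equation}

We call the initial state, the evolutions, the assignments and the readout a {\it counterpart} of $\rho$ if
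\begin{equation}
\label{main}
E(q_1\cdots q_n\,s)=\omega(O_1,\dots,O_n)\qquad\text{for all }O_1,\dots,O_n .
\end{equation}
Since any $O_k$ may be $I$, this includes the correlations of every subset of the parties.
In these terms, Theorem 1 of \cite{mr} gives a selective counterpart for $n=2$, with $N=d$, gain $1$ and no readout.

\section{The maps}
The first map stays within the setting of \cite{mr}. The evolutions are selective, and the parties' own observables are measured on a $d$-level system.
\\\\{\bf Theorem 1}. {\it Every state has a selective counterpart without readout on $\mathbb C^d\otimes\mathbb C^{2\lceil\sqrt D\rceil}$, in which $\hat O_k=O_k\otimes I$.
The same holds if $\rho$ is replaced by any Hermitian operator of unit trace.}
\\\\The selection probability of this counterpart can be very small. The next two maps use every run of the experiment, and their size depends on neither $n$ nor $d$. Their assignments $O_k\mapsto\hat O_k$ depend on the state.
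\\\\{\bf Theorem 2}. {\it Every state has non-selective counterparts with a pure initial state and with

(a) $N\leq6D-5$, gain at most $7\sqrt n$, and no readout;

(b) $N\leq2D$, gain at most $2$, and a readout with outcomes $\pm1$.}
\\\\In (b) the system is an interferometer. One arm is a single level, the pointers probe the other arm, and $S$ records the output port.
A pointer that couples to one arm sees half the signal, which accounts for the factor $2$.

\subsection{Optimality of the maps}
One might expect a better design to avoid this factor. This is not the case.
\\\\{\bf Theorem 3}. {\it Fix $N$, $g$ and $P_0>0$, and consider counterparts of dimension at most $N$, gain at most $g$ and selection probability at least $P_0$.

(a) There is a state that has no such counterpart with $S\geq0$, and hence none without readout.

(b) If $g<2$, there is a state that has no such counterpart with any readout.

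In both cases the state is a state of finitely many qubits, diagonal in the computational basis, with $D\leq6$.}
\\\\By (a), the selection probability in Theorem 1 cannot be bounded below uniformly in $n$, and the gain in Theorem 2(a) cannot be made constant.
By (b), the gain in Theorem 2(b) is the smallest possible.
The dimensions are also optimal up to constant factors.
\\\\{\bf Theorem 4}. {\it (a) Every counterpart of every state has $N\geq\sqrt D$.

(b) Let $n\geq3$ be odd. For almost every state, a counterpart on $\mathbb C^d\otimes\mathbb C^m$ with $\hat O_k=O_k\otimes I$ requires $m\geq\sqrt{D/2}$.

(c) Let $D$ be even. A non-selective counterpart of the bipartite state $D^{-1}\sum_{i=1}^D\kb{ii}{ii}$ with gain at most $g$ requires $N\geq D/(4\pi g^2)$.}
\\\\For $n=3$, part (b) shows that almost every state needs a memory. This makes precise the observation in \cite{mr} that the memoryless map stops at two parties.

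\subsection{Measuring the correlations at finite strength}
For non-selective counterparts the weak limit is unnecessary (see \cite{buscemi,dressel} for schemes of this kind).
Let $z=\|\hat O\|\neq0$ and consider the measurement with outcomes $q=\pm z,0$ and Kraus operators
\begin{equation}
\label{strong}
K_{\pm z}=\tfrac12\big(I\pm\hat O/z\big),\qquad K_0=\sqrt{\tfrac12\big(I-\hat O^2/z^2\big)} .
\end{equation}
Then $\sum_qK_q^2=I$ and $\sum_qq\,K_qXK_q=\frac12\{\hat O,X\}$.
Eq. (\ref{temporal}) therefore holds exactly for these three-outcome measurements, and so does Theorem 2.

\section{Generalizing the maps to final states and infinite chains}
Theorem 2 of \cite{mr} allows each of the two parties to post-select.
Suppose that $n$ parties measure weakly and post-select local states $\rho_k^{\text{fi}}$.
By Lemma 1 their pointer correlation is
\begin{equation}
\label{post}
\frac{\Tr\big[\rho\,\bigotimes_k\frac12\{\rho_k^{\text{fi}},O_k\}\big]}{\Tr\big[\rho\,\bigotimes_k\rho_k^{\text{fi}}\big]}=\Tr[R\,O_1\otimes\dots\otimes O_n].
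\end{equation}
Here $R$ is obtained from $\rho$ by applying the local maps $\frac12\{\rho_k^{\text{fi}},\cdot\}$ and normalizing.
It is Hermitian with unit trace, and local maps do not increase any $D_k$. Theorem 1 then gives the following.
\\\\{\bf Corollary 1}. {\it For any local final states with nonzero probability, the correlations (\ref{post}) have a counterpart of the form and size stated in Theorem 1.}
\\\\A translation invariant state of an infinite chain is finitely correlated \cite{fnw} if the form $(a,b)\mapsto\omega(a\otimes b)$ on local observables of two half chains has finite rank $D$.
\\\\{\bf Corollary 2}. {\it For every finitely correlated state there are a channel on at most $2D$ levels, a pure stationary state, one assignment $O\mapsto\hat O$ of gain at most $2$, and one readout, such that Eq. (\ref{main}) holds for every $n$.}

\section{Proofs of the results}
We first prove the constructions and then the lower bounds.
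\\\\{\bf Proof of Lemma 1. }
A Gaussian pointer of width $\sigma$ has Kraus operators $K_q=(2\pi\sigma^2)^{-1/4}e^{-(q-\hat O)^2/4\sigma^2}$.
If $\hat O=\sum_aaE_a$ is the spectral decomposition, then
\begin{equation}
\int q^jK_qXK_q\,dq=\sum_{a,b}\Big(\frac{a+b}2\Big)^je^{-(a-b)^2/8\sigma^2}E_aXE_b,\qquad j=0,1 .
\end{equation}
As $\sigma\to\infty$ this tends to $X$ for $j=0$ and to $\frac12\{\hat O,X\}$ for $j=1$.
These limits give the denominator and the numerator of Eq. (\ref{temporal}). $\square$
\\\\{\bf Proof of Theorem 1. }
Let $m=\lceil\sqrt D\rceil$.
We choose a matrix product form in which the maps belonging to $O_k=I$ are strictly completely positive. We then place the other maps in an off-diagonal block of a Choi matrix.

{\it Step 1: the matrix product form.}
Let $B_k$ be the real space of functionals $b\mapsto\Tr[\rho\,a\otimes b]$, with $a$ Hermitian on parties $1,\dots,k$. Its dimension is $D_k$.
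Define $A_k(O):B_{k-1}\to B_k$ by $A_k(O)f=f(O\otimes\cdot)$.
Let $l_k\in B_k$ be the functional with $a=I$, and let $e_k(f)=f(I)$. Then
\begin{equation}
\omega=e_nA_n(O_n)\cdots A_1(O_1)l_0,\qquad A_k(I)l_{k-1}=l_k,\qquad e_kA_k(I)=e_{k-1},\qquad e_k(l_k)=1 .
\end{equation}
Since $D_k\leq m^2$, there is a linear injection $\iota_k$ of $B_k$ into the Hermitian $m\times m$ matrices that sends $l_k$ to $I/m$ and $\ker e_k$ to traceless matrices.
It has a left inverse $\pi_k$ that sends traceless matrices into $\ker e_k$.
Multiply $\iota_k$ by $\epsilon^k$ on $\ker e_k$, and $\pi_k$ by $\epsilon^{-k}$ on traceless matrices.
The maps $\mathcal A_k(O)=\iota_kA_k(O)\pi_{k-1}$, extended complex linearly, satisfy
\begin{equation}
\label{mpo}
\omega=\Tr[\mathcal A_n(O_n)\cdots\mathcal A_1(O_1)(I/m)],\qquad \mathcal A_k(I)(X)=\Tr(X)\,I/m+\epsilon\,\mathcal B_k(X),
\end{equation}
where $\mathcal B_k$ does not depend on $\epsilon$.
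Fix $\epsilon>0$ so small that every $\mathcal A_k(I)$ has a positive definite Choi matrix.

{\it Step 2: a probe state.}
Let $T=\sum_{i<d}\kb{i+1}{i}$, and let $\Pi$ project $\mathbb C^d\otimes\mathbb C^2$ onto the vectors $u\otimes|0\rangle+Tu\otimes|1\rangle$.
Set $\Pi^\perp=I-\Pi$ and $\tau=\Pi/d$, which is a real density matrix.
Writing $O$ for $O\otimes I$, we have
\begin{equation}
\label{probe}
\tfrac12\{O,\tau\}=\frac{\Pi O\Pi}d+\frac{\Gamma(O)}{2d},\qquad\Gamma(O)=\Pi O\Pi^\perp+\Pi^\perp O\Pi .
\end{equation}
If $\Gamma(O)=0$, then $O$ preserves the range of $\Pi$, so it commutes with $T$.
Being Hermitian, it also commutes with $T^\dagger$, and so it is a multiple of $I$.
Hence for a basis $\sigma_\mu$ of traceless Hermitian matrices the $\Gamma(\sigma_\mu)$ are linearly independent.
Choose $\Gamma^\mu$ in their real span with $\Tr[\Gamma^\mu\Gamma(\sigma_\nu)]=\delta_{\mu\nu}$.

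{\it Step 3: the evolution.}
Fix $k$, let $C(O)$ be the Choi matrix of $\mathcal A_k(O^{\text T})$, and set
\begin{equation}
\mathbf C=\Pi\otimes C(I)+2d\sum_\mu\Gamma^\mu\otimes\big[C(\sigma_\mu)-\Tr(\tau\sigma_\mu)\,C(I)\big]+\lambda\,\Pi^\perp\otimes I .
\end{equation}
With respect to $\Pi$ and $\Pi^\perp$, the first term is a positive definite diagonal block and the second term is off-diagonal.
By the Schur complement criterion, $\mathbf C\geq0$ for large $\lambda$.
It is then the Choi matrix of a completely positive map $\Phi_k$ from operators on $\mathbb C^d\otimes\mathbb C^2\otimes\mathbb C^m$ to operators on $\mathbb C^m$ \cite{choi}.

Let $\Tr_1$ be the trace over $\mathbb C^d\otimes\mathbb C^2$.
Eq. (\ref{probe}) gives $\Tr_1[(\frac12\{O,\tau\}\otimes I)\mathbf C]=C(O)$ for $O=I$ and for $O=\sigma_\mu$, and hence for all $O$.
The map $X\mapsto\Phi_k(Y\otimes X)$ has Choi matrix $\Tr_1[(Y^{\text T}\otimes I)\mathbf C]$. Since $\tau^{\text T}=\tau$, it follows that
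\begin{equation}
\Phi_k\big(\tfrac12\{O,\tau\}\otimes X\big)=\mathcal A_k(O)(X).
\end{equation}
Take $\rho_S=\tau\otimes I/m$ and $\mathcal M_k(Y)=c_k\,\tau\otimes\Phi_k(Y)$, with $c_k>0$ so small that $\mathcal M_k$ does not increase the trace.
Then $\mathcal M_k\mathcal J_k(\tau\otimes X)=c_k\,\tau\otimes\mathcal A_k(O_k)(X)$ and $P=\prod_kc_k$.
Eq. (\ref{main}) follows from Eq. (\ref{mpo}). Positivity of $\rho$ was not used. $\square$
\\\\For Theorem 2 we do use positivity, through a Hilbert space form of the correlations.
\\\\{\bf Lemma 2}. {\it Let $\Psi$ be a purification of $\rho$. There are subspaces $V_k\ni\Psi$ of dimension $D_k$, with projectors $Q_k$, that have the following property.
Let $W_k=V_{k-1}+V_k$, and let $\tilde O_k$ be the compression of $O_k$ to $W_k$.
Then the vectors $w_0=\Psi$, $w_k=Q_k\tilde O_kw_{k-1}$ satisfy}
\begin{equation}
\label{amplitude}
\langle\Psi|\tilde O_k|w_{k-1}\rangle=\langle\Psi|w_k\rangle=\omega(O_1,\dots,O_k,I,\dots,I).
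\end{equation}
{\bf Proof of Lemma 2. }
Let $F_k$ project onto the vectors $b\Psi$ with $b$ an operator on parties $k+1,\dots,n$.
Let $V_k$ consist of the vectors $F_ka\Psi$ with $a$ an operator on parties $1,\dots,k$. It contains $\Psi$.
We have $F_ka\Psi=0$ exactly when $\Tr[\rho\,a\otimes b]=0$ for all $b$, so $\dim V_k=D_k$.

The range of $F_{k-1}$ is invariant under the Hermitian operator $O_k$, so $[O_k,F_{k-1}]=0$. Also $F_kF_{k-1}=F_k$ and $Q_kF_k=Q_k$.
The vectors $w'_k=F_kO_k\cdots O_1\Psi\in V_k$ therefore obey $w'_k=F_kO_kw'_{k-1}$.
Applying $Q_k$ gives $w'_k=Q_kO_kw'_{k-1}=Q_k\tilde O_kw'_{k-1}$.
Thus $w'_k=w_k$, and Eq. (\ref{amplitude}) follows from $F_k\Psi=Q_k\Psi=\Psi$. $\square$
\\\\Note that $\dim W_k\leq2D-1$, because both subspaces contain $\Psi$. Also $\|\tilde O_k\|\leq\|O_k\|$ and $\tilde I=I$.
\\\\{\bf Proof of Theorem 2(b). }
At time $t_k$ let the Hilbert space be $\mathbb C|0\rangle\oplus W_k$, where $|0\rangle$ is a new level.
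With $o=\Tr(O_k)/d$ and $K_k=\kb00+Q_k$, define
\begin{equation}
\hat O_k=o\oplus(2\tilde O_k-o),\qquad\mathcal M_k(Y)=K_kYK_k+\Tr[(I-K_k)Y]\,\kb00 .
\end{equation}
The assignment sends $I$ to $I$ and has gain at most $2$.
The map $\mathcal M_k$ is a channel, and its output lies in the next Hilbert space because $V_k\subset W_{k+1}$.
The initial state is $(|0\rangle+|\Psi\rangle)/\sqrt2$ and the readout is $S=\kb0\Psi+\kb\Psi0$.
Since $V_n=\mathbb C\Psi$, the outcomes of $S$ are $\pm1$.

Suppose that the off-diagonal block of a Hermitian operator $Y$ is $\frac12\kb w0$.
Then that of $\mathcal J_k(Y)$ is $\frac12\kb{\tilde O_kw}0$, and that of $\mathcal M_k\mathcal J_k(Y)$ is $\frac12\kb{Q_k\tilde O_kw}0$.
Initially $w=\Psi$, so at the end $w=w_n$.
Hence $E=\text{Re}\langle\Psi|w_n\rangle=\omega$. $\square$
\\\\{\bf Proof of Corollary 2. }
In Lemma 2 take $\Psi$ to be the GNS vector of the state, let $a$ and $b$ be local operators on sites $\leq k$ and $>k$, and let $F_k$ project onto the closure of the vectors $b\Psi$.
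The proof is unchanged.
The unitary that implements the shift fixes $\Psi$ and carries $V_k$ to $V_{k+1}$.
Identifying the spaces $W_k$ by this unitary makes $\mathcal M_k$ and the assignment above independent of $k$.
The initial state is stationary, since it lies in the range of $K_k$. $\square$
\\\\{\bf Proof of Theorem 2(a). }
Now $\Psi$ itself serves as the reference level.
Write $\psi=\kb\Psi\Psi$, and let $W_k^\perp$ be the orthogonal complement of $\Psi$ in $W_k$.
A vector $w=p\Psi+v$, with $p$ real and $v\perp\Psi$, is encoded in the operator
\begin{equation}
X_\gamma(w)=p\,\psi+\frac\gamma2\big(\kb v\Psi+\kb\Psi v\big).
\end{equation}
The Hilbert space at $t_k$ is $W_k\oplus W_k^\perp\oplus W_k^\perp$, of dimension at most $6D-5$. We label its summands $0,1,2$.
Let $\kappa=\sqrt{n/(n+1)}$ and $\mu=1/\sqrt{2(n+1)}$.
Define an isometry $\Lambda_k$ of $W_k$ into this space by $\Lambda_k\Psi=(\Psi,0,0)\equiv\Psi$ and $\Lambda_kv=(\kappa v,\mu v,\mu v)$.
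Define the channels
\begin{equation}
\mathcal D(Y)=Y_{00}+Y_{11}+\Tr(Y_{22})\,\psi,\qquad\mathcal C_k(Y)=Q_kYQ_k+\Tr[(I-Q_k)Y]\,\psi,
\end{equation}
where the block $Y_{11}$ is regarded as an operator on $W_k$.
Take $\rho_S=\psi$ and $\mathcal M_k(Y)=\Lambda_{k+1}\,\mathcal C_k\mathcal D(Y)\,\Lambda_{k+1}^\dagger$, omitting $\Lambda_{n+1}$.

To define the observables, write $\tilde O_k=\alpha\psi+\kb c\Psi+\kb\Psi c+B$, with $c\in W_k^\perp$ and $B$ acting on $W_k^\perp$.
With $\gamma=\kappa^{k-1}$, set
\begin{equation}
\hat O_k=\alpha I+\kb{\hat c}\Psi+\kb\Psi{\hat c}+2(B-\alpha),\qquad
\hat c=\Big(\gamma\kappa\,c,\ -\frac{\gamma\kappa^2}\mu\,c,\ \frac1{\gamma\mu}\,c\Big).
\end{equation}
The term $2(B-\alpha)$ acts only on $W_k^\perp$ inside summand $0$.
This assignment is real linear and sends $I$ to $I$.
Since $\gamma^2\geq1/e$, we have $\|\hat c\|^2\leq[1+2(1+e)(n+1)]\|O_k\|^2\leq16n\|O_k\|^2$.
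The gain is therefore at most $3+4\sqrt n\leq7\sqrt n$.

For $v\in W_k^\perp$ the choice of $\hat c$ gives
\begin{equation}
\langle\hat c|\Lambda_kv\rangle=\langle c|v\rangle/\gamma,\qquad\mathcal D\big(\kb{\hat c}{\Lambda_kv}\big)=\langle v|c\rangle\,\psi/\gamma ,
\end{equation}
because summands $0$ and $1$ cancel in both expressions. Hence
\begin{equation}
\mathcal D\big(\hat O_k\Lambda_kX_\gamma(w)\Lambda_k^\dagger\big)
=\big(p\alpha+\text{Re}\langle c|v\rangle\big)\psi+\gamma\kappa\,\kb{pc+Bv}\Psi+\frac{\gamma\kappa\alpha}2\big(\kb\Psi v-\kb v\Psi\big).
\end{equation}
The last term is anti-Hermitian.
For $w=w_{k-1}$ the number $p\alpha+\langle c|v\rangle$ is real, by Eq. (\ref{amplitude}).
Taking the Hermitian part therefore gives $\mathcal D\mathcal J_k(\Lambda_kX_\gamma(w_{k-1})\Lambda_k^\dagger)=X_{\gamma\kappa}(\tilde O_kw_{k-1})$, and $\mathcal C_k$ turns this into $X_{\gamma\kappa}(w_k)$.
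By induction the final operator is $X_{\kappa^n}(w_n)$, whose trace is $\langle\Psi|w_n\rangle=\omega$. $\square$
\\\\{\bf Proof of Theorem 3. }
We show that when each bit of a classical state is repeated many times, a counterpart yields a positive model of the bits.

{\it Step 1: the states.}
A positive factorization of size $M$ of a matrix $p(a,b)$ is a representation $p(a,b)=\Tr[A_aB_b]$ by positive semidefinite $M\times M$ matrices.
The matrices that have one form a closed set \cite{fawzi}.
Indeed, with $B=\sum_bB_b$ one may replace $A_a$ by $B^{1/2}A_aB^{1/2}$ and $B_b$ by $B^{-1/2}B_bB^{-1/2}$, taking the inverse on the support. Then $B_b\leq I$ and $\Tr A_a=\sum_bp(a,b)$, so the factors of a convergent sequence have a convergent subsequence.

Gouveia, Parrilo and Thomas \cite{gpt} proved that for each $M$ the slack matrix of a convex polygon with sufficiently many vertices has no positive factorization of size $M$.
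(They use real factors. A complex factorization of size $M$ gives a real one of size $2M$.)
As in \cite{cuevas}, we take the regular polygon with $2^\ell$ vertices and normalize its slack matrix to a probability distribution,
\begin{equation}
\label{polygon}
p(a,b)\propto\cos\frac\pi{2^\ell}-\cos\frac{(2a-2b-1)\pi}{2^\ell},\qquad0\leq a,b<2^\ell .
\end{equation}
Fix $\ell$ so that $p$ has no positive factorization of size $N+1$.
Write the binary digits of $a$ followed by those of $b$ as $x\in\{\pm1\}^L$, with $L=2\ell$.

Let $\rho_r$ be the state of $L$ blocks of $r$ qubits obtained by drawing $x$ from $p$ and preparing all qubits of block $j$ with $\sigma_z=x_j$.
Eq. (\ref{polygon}) is a sum of three products of functions of single bits.
After repetition each product has rank at most $2$ across any cut.
So $\rho_r$ has $D\leq6$, and so does $\rho_r^{\otimes r}$ with its copies placed one after another.

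Suppose that the theorem fails. Then for every $r$ there is a counterpart of the stated kind, of $\rho_r$ in case (a) and of $\rho_r^{\otimes r}$ in case (b).
We make it non-selective by adding one absorbing level that receives the rejected runs.
On this level let $\hat\sigma_z$ and the readout vanish, and replace $S$ by $S/P$ elsewhere.
The dimension is now at most $N+1$, and $\|S\|\leq C=1/P_0$.

{\it Step 2: normalizing the readout in case (b).}
For $0\leq j\leq r$, consider Hermitian operators $X$ inserted in place of the state of the system after the first $j$ copies.
Let $\mathcal L_j$ be the space of those $X$ for which the remaining steps produce a multiple $f_j(X)$ of the correlations of $\rho_r^{\otimes(r-j)}$.
The functional $f_j$ is linear, and we give $\mathcal L_j$ the trace norm.
Measuring nothing shows that $\|f_j\|\leq C$.
The unmeasured state of the system lies in $\mathcal L_j$ and has $f_j=1$, so $\|f_j\|\geq1$.
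Hence $\|f_{j+1}\|\leq C^{1/r}\|f_j\|$ for some $j<r$.

Choose $X\in\mathcal L_j$ with $f_j(X)=1$ and $\|X\|_1=1/\|f_j\|$.
By the Hahn-Banach theorem, $f_{j+1}=\Tr[Y\,\cdot\,]$ for a Hermitian $Y$ with $\|Y\|=\|f_{j+1}\|$.
Applying the steps of copy $j+1$ to $X$, with any observables, gives an element of $\mathcal L_{j+1}$ on which $f_{j+1}$ equals the corresponding correlation of $\rho_r$.
Write $X=\sum_i\lambda_i\kb ii$, add an idle reference system, and set
\begin{equation}
|\Omega\rangle=\sum_i\sqrt{|\lambda_i|/\|X\|_1}\,|i\rangle|i\rangle,\qquad S_r=\|X\|_1\,Y\otimes\sum_i\text{sgn}(\lambda_i)\kb ii .
\end{equation}
The steps of copy $j+1$, with initial state $\Omega$ and readout $S_r$, reproduce the correlations of $\rho_r$, and $\|S_r\|\leq C^{1/r}\to1$.
In case (a) we simply let $\Omega$ purify $\rho_S$ and put $S_r=S$.

{\it Step 3: a generating function.}
Let $Z_{j,i}$ be the operator assigned to $\sigma_z$ on qubit $i$ of block $j$, so that $\|Z_{j,i}\|\leq g$.
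Let $V_{j,i}$ be a Stinespring isometry of the channel that follows it, with its own environment.
For $\theta\in\mathbb C^L$ define
\begin{equation}
U_j(\theta_j)=V_{j,r}\,e^{\theta_jZ_{j,r}/2r}\cdots V_{j,1}\,e^{\theta_jZ_{j,1}/2r},\qquad U(\theta)=U_L(\theta_L)\cdots U_1(\theta_1).
\end{equation}
If $\mathcal J=\frac12\{Z,\cdot\}$, then $e^{zZ/2}Xe^{zZ/2}=e^{z\mathcal J}(X)$.
In the trace norm $\|\mathcal J\|\leq g$, and channels are contractions.
For fixed $\theta$, replacing all $Lr$ factors $e^{\theta_j\mathcal J/r}$ by $1+\theta_j\mathcal J/r$ therefore causes a total error $O(1/r)$.
After this replacement, Eq. (\ref{main}) gives the value $\sum_xp(x)\prod_j(1+\theta_jx_j/r)^r$. Thus
\begin{equation}
\label{generating}
G_r(\theta)\equiv\langle U(\bar\theta)\Omega|S_r|U(\theta)\Omega\rangle\ \longrightarrow\ \sum_xp(x)\,e^{\theta\cdot x}\qquad(r\to\infty).
\end{equation}

{\it Step 4: case (a).}
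For real $T$ and $x=(a,b)$ we have $G_r(Tx)=\Tr[A_aB_b]$.
Here $A_a\geq0$ is the reduced operator of the vector $U_\ell\cdots U_1\Omega$ on the system, and $B_b=(U_L\cdots U_{\ell+1})^\dagger S\,(U_L\cdots U_{\ell+1})\geq0$.
By Eq. (\ref{generating}), $e^{-LT}G_r(Tx)$ tends to $p(x)$ when first $r\to\infty$ and then $T\to\infty$.
By closedness $p$ has a positive factorization of size $N+1$, a contradiction.

{\it Step 5: eliminating the readout in case (b).}
For $\varphi\in\mathbb R^L$ the vector $u(\varphi)=U(i\varphi)\Omega$ has norm one.
It is a finite sum $\sum_\nu e^{i\nu\cdot\varphi}u_\nu$ with frequencies $|\nu_j|\leq g/2<1$.
For $k\in\mathbb Z^L$ write $(-1)^k=(-1)^{\sum_jk_j}$.
Eq. (\ref{generating}) gives $\langle u(-\pi k)|S_r|u(\pi k)\rangle\to(-1)^k$.
Since $\|S_r\|\leq C^{1/r}$, expanding the squared norm shows that
\begin{equation}
\label{lattice}
\big\|S_ru(\pi k)-(-1)^ku(-\pi k)\big\|\to0\qquad\text{for each }k .
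\end{equation}

The condition $g<2$ allows us to recover $u$ from these lattice samples.
Choose a smooth real function $\eta$ with compact support in $(-1,1)$ that equals $1$ on $[-g/2,g/2]$.
The kernel $c(\varphi)=\prod_j\frac12\int\eta(\nu)^2e^{i\nu\varphi_j}d\nu$ decays rapidly, and Poisson summation gives
\begin{equation}
\label{poisson}
\sum_{k}c(\varphi-\pi k)\,e^{i\pi k\cdot\nu}=\prod_j\sum_{l\in\mathbb Z}\eta(\nu_j+2l)^2\,e^{i(\nu_j+2l)\varphi_j}.
\end{equation}
Let $\mathcal F_x$ be the filter that multiplies $u_\nu$ by $\prod_j\eta(x_j-\nu_j)$.
It is convolution with an integrable product kernel $\beta_x$, which is independent of $r$ and satisfies $\beta_x(-\xi)=\overline{\beta_x(\xi)}$.
Apply Eq. (\ref{poisson}) first to the frequencies $\nu_j$, where only $l=0$ contributes, and then to $1-\nu_j$, where only $l=0,-1$ contribute. This yields
\begin{equation}
\sum_kc(\varphi-\pi k)\,u(\pi k)=u(\varphi),\qquad
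\sum_kc(\varphi-\pi k)(-1)^ku(-\pi k)=\sum_xe^{i\varphi\cdot x}(\mathcal F_x^2u)(-\varphi).
\end{equation}
By Eq. (\ref{lattice}) and dominated convergence, $S_ru(\varphi)$ differs from the last expression by a vector whose norm tends to zero.
Take the inner product with $u(-\varphi)$ and use Eq. (\ref{generating}).
With $H_x(\varphi)=\langle u(\varphi)|(\mathcal F_x^2u)(\varphi)\rangle$ we obtain
\begin{equation}
\label{noS}
\sum_xe^{i\varphi\cdot x}\big[H_x(-\varphi)-p(x)\big]\to0
\end{equation}
for each $\varphi$. The left side is bounded uniformly in $\varphi$ and $r$, and it no longer contains the readout.

{\it Step 6: positivity in case (b).}
Let $h$ be the Fej\'er kernel, an even probability density whose Fourier transform vanishes outside $[-1,1]$.
Put $h_T(\varphi)=\prod_jh(\varphi_j/T)/T$, with $T>1/(2-g)$.
Integrate Eq. (\ref{noS}) against $e^{-i\varphi\cdot y}h_T(\varphi)$, where $y\in\{\pm1\}^L$.
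The frequencies of $H_x$ lie in $[-g,g]^L$.
So if $x_j\neq y_j$, every frequency of the term $x$ has modulus at least $2-g$ in coordinate $j$, and this term integrates to zero.
Dominated convergence gives
\begin{equation}
\label{average}
\int h_T(\varphi)H_y(\varphi)\,d\varphi\to p(y)\qquad(r\to\infty).
\end{equation}
Let $v=\mathcal F_yu$. A change of variables gives
\begin{equation}
\int h_TH_y\,d\varphi=\iint h_T(\varphi+\xi)\,\beta_y(\xi)\,\langle u(\varphi+\xi)|v(\varphi)\rangle\,d\xi\,d\varphi .
\end{equation}
If $h_T(\varphi+\xi)$ is replaced by $h_T(\varphi)$, the integral over $\xi$ becomes $\|v(\varphi)\|^2$, by the symmetry of $\beta_y$. Therefore
\begin{equation}
\label{symmetrize}
\Big|\int h_TH_y\,d\varphi-\int h_T\|v\|^2d\varphi\Big|\leq\|\beta_y\|_1\int|\beta_y(\xi)|\;\|h_T(\cdot+\xi)-h_T\|_1\,d\xi .
\end{equation}
The right side is independent of $r$ and tends to zero as $T\to\infty$.

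Since the filter is a product, $v(\varphi)=K_L\cdots K_1\Omega$, where $K_j$ is the filtered $U_j$ and depends only on $y_j$ and $\varphi_j$.
Since $h_T$ is also a product, $\int h_T\|v\|^2d\varphi=\Tr[A_aB_b]$ for $y=(a,b)$.
Here $A_a$ is the average of the reduced operator of $K_\ell\cdots K_1\Omega$ on the system, and $B_b$ is the average of $(K_L\cdots K_{\ell+1})^\dagger(K_L\cdots K_{\ell+1})$.
Both are positive and have size at most $N+1$.
By Eqs. (\ref{average}) and (\ref{symmetrize}), $p$ is a limit of such matrices. This contradicts the choice of $\ell$. $\square$
\\\\{\bf Proof of Theorem 4. }
(a) Cutting Eq. (\ref{temporal}) after step $k$ writes $\omega$ as $\Tr[YX]$, where $X$ depends only on $O_1,\dots,O_k$ and $Y$ only on the other observables.
Both are matrices of size at most $N$, so $D_k\leq N^2$.

(b) Let $n=2\ell+1$, so that almost every state has $D=d^{2\ell}$.
Choose bases of Hermitian product operators for the first $\ell$ parties, the middle party and the last $\ell$ parties, with indices $i$, $\mu$ and $j$.
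In these bases a counterpart gives the $d^2D^2$ real numbers
\begin{equation}
\omega_{i\mu j}=\tfrac12\Tr\big[Y_j\{\sigma_\mu\otimes I,X_i\}\big],
\end{equation}
where $X_i$ and $Y_j$ are Hermitian matrices of size $dm$.
This is a polynomial function of $2Dd^2m^2$ real parameters.
If $m^2<D/2$, its image has measure zero.
The image is invariant under scaling, so it also meets the hyperplane of unit trace operators in a set of measure zero within that hyperplane.

(c) Let $Z_i=\kb{2i-1}{2i-1}-\kb{2i}{2i}$ for $1\leq i\leq D/2$.
Let $A_i$ be the operator assigned to $Z_i$ at $t_1$.
Using the assignment at $t_2$, let $B_i=\mathcal M_1^\dagger(\frac12\{\hat Z_i,\mathcal M_2^\dagger(S)\})$.
For all choices of signs, $\|\sum_i\pm A_i\|\leq g$ and $\|\sum_i\pm B_i\|\leq g$.
With $a_i=(\Tr\rho_SA_i^2)^{1/2}$ and $b_i=(\Tr\rho_SB_i^2)^{1/2}$, we have
\begin{equation}
\label{ab}
2/D=\omega(Z_i,Z_i)=\text{Re}\,\Tr[\rho_SB_iA_i]\leq a_ib_i .
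\end{equation}
Let $u$ and $w$ be independent centered complex Gaussian vectors with covariances $\rho_S$ and $I$.
A suitable choice of signs gives $\sum_i|\text{Re}\langle w|A_i|u\rangle|\leq g\|w\|\|u\|$.
Averaging over $w$ and then over $u$ yields $\sum_i\mathbb E\|A_iu\|\leq g\sqrt{\pi N}$.
We also have $\mathbb E\|A_iu\|^2=a_i^2$ and $\mathbb E\|A_iu\|^4\leq2a_i^4$, so H\"older's inequality gives $\mathbb E\|A_iu\|\geq a_i/\sqrt2$.
Hence $\sum_ia_i\leq g\sqrt{2\pi N}$, and likewise for the $b_i$.
By Eq. (\ref{ab}) and the Cauchy-Schwarz inequality, $\sqrt{D/2}\leq\sum_i\sqrt{a_ib_i}\leq g\sqrt{2\pi N}$. $\square$

\section{Implications}
\subsection{Unbounded saving over sequential generation}
Suppose that successive measurements on an $N$-level system, with no other memory, produce the outcomes of a spatial experiment with the right probabilities.
Cutting the sequence in two gives a positive factorization of size $N$.
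For the $2\ell$-qubit states of Eq. (\ref{polygon}) without repetition, $N$ must then grow without bound with $\ell$ \cite{cuevas}.
These states have $D\leq3$.
For every $\ell$, all their correlations are reproduced by a qubit with a four-level memory (Theorem 1), by thirteen levels with neither selection nor readout (Theorem 2(a)), or by six levels with a readout (Theorem 2(b)).
There is no conflict with the bound on $N$, because a counterpart reproduces the correlators and does not sample the spatial outcomes.

\subsection{Processes without a finite quantum memory}
Fanizza, Lumbreras and Winter \cite{flw} found stationary classical processes of finite rank that no finite dimensional quantum system can generate.
By Corollary 2, all correlation functions of such a process are nevertheless temporal correlations, weighted by a readout, of a stationary open system with finitely many levels.
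With the measurements of Eq. (\ref{strong}), the product of the outcomes for $j$ traceless observables of norm one is bounded by $2^j$.
Their correlation is thus obtained to accuracy $\delta$ from $O(4^j/\delta^2)$ runs, whatever the distances between the sites.

\section{Discussion and conclusions}
For two parties the map of \cite{mr} needs no memory, and it has since been sharpened in the language of pseudo-density operators \cite{fjv}.
Fullwood and Li \cite{fullwood} showed that the partial transpose of any bipartite state describes the temporal correlations of a trace preserving evolution.
Song and Parzygnat \cite{song} characterized the bipartite states that are temporal without transposition.
Lie \cite{lie} characterized the two-event interferometric correlations that admit a given temporal order with memory, and realized them by dilating a contraction that acts on a purification.
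Lemma 2 also uses contractions on a purification, here for $n$ events and on spaces of dimension $D_k$.
The results just cited concern two events, and for that case the maps of \cite{mr,fullwood} remain simpler than ours.

The closest multipartite result is that of Markiewicz {\it et al.} \cite{mark}.
They map pure matrix product states with bond dimension at most $d$ to sequences of generalized measurements on one $d$-level particle.
Their method reproduces the full outcome statistics and extends to any state with a small local purification. For such states it is preferable.
Our maps require no local purification, and Theorem 3 identifies what this costs.

Several ingredients come from earlier work.
The spaces $V_k$ adapt the projection between past and future used in stochastic realization theory \cite{akaike}.
Reading a time correlation from the coherence between two arms is a standard technique \cite{somma}, on which Lie and Kwon \cite{kwon} base their definition of states over spacetime.
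The polygon states are those of \cite{cuevas}, and the absence of small positive factorizations for them is due to \cite{gpt}.
What Theorem 3 adds is that repetition of the bits forces a weakly measured system to supply such a factorization, precisely when the gain is below $2$ or the readout is positive.

Two quantitative questions remain open.
We have not determined the best selection probability in Theorem 1.
Nor have we determined the slowest possible growth of the gain in Theorem 2(a), which is unbounded and at most of order $\sqrt n$.

In summary, the equality of spatial and temporal correlations extends to any number of parties, with a system whose size is set by the rank of the correlations.
When a final readout is allowed and rare selection is not, such a bound on the size holds for all states exactly when the permitted gain is at least $2$.

\end{document}
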